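\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}

\title{Quintic spectrahedra of all types from one degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Brysiewicz, Kozhasov and Kummer showed by certified numerical computation that transversal quintic spectrahedra have exactly $65$ combinatorial types. We give a short proof that needs no computer, obtaining every type by perturbing one explicit family of reducible symmetroids.
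\end{abstract}

\section{Introduction}

A \emph{spectrahedron} is the set of points at which a real symmetric matrix of linear forms is semidefinite. This paper concerns quintic spectrahedra in projective $3$-space, which are given by
\begin{equation}\label{eq:web}
A\ =\ tA_0+x_1A_1+x_2A_2+x_3A_3
\end{equation}
with real symmetric $5\times5$ matrices $A_i$. We call such an $A$ a \emph{web}.

The surface $\det A=0$ in $\pp^3(\C)$ is the \emph{symmetroid} of $A$. It is \emph{spectrahedral} if $A$ is positive definite at some real point. By a \emph{node} we mean an ordinary double point of the symmetroid at which $A$ has rank $3$. The symmetroid is \emph{transversal} if its singular locus consists of $20$ nodes. The \emph{combinatorial type} $(\rho,\sigma)$ of a transversal spectrahedral symmetroid records the number $\rho$ of real nodes and the number $\sigma$ of \emph{semidefinite} nodes, that is, real nodes on the boundary of the spectrahedron.

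For quartics, the possible types were determined by Degtyarev and Itenberg \cite{DI}, and again by Ottem, Ranestad, Sturmfels and Vinzant \cite{ORSV}. Our purpose is to give a new proof of the quintic classification, which is due to Brysiewicz, Kozhasov and Kummer.

\begin{thm}[\cite{BKK}]\label{thm:main}
The combinatorial types of transversal quintic spectrahedral symmetroids are exactly the pairs $(\rho,\sigma)$ of even integers with $0\le\sigma\le\rho$ and $2\le\rho\le20$.
\end{thm}

The hard part is existence. In \cite{BKK}, which contains the only earlier proof known to us, an example of each of the $65$ types is found by numerical search. Each example is then verified by certifying $64$ solutions of a system of $30$ equations.

We start instead from a degenerate web. Its real points of rank $3$ are a curve, a pair of nodes and one further point. After a small perturbation the curve leaves seven pairs of nodes, located at the roots of a polynomial in one variable that we prescribe. The size of a root decides whether its pair is real, and the sign decides whether the pair is semidefinite. The further point splits into two or four real nodes, as we wish. The decomposition $20=14+2+4$ then gives all types at once.

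In Section \ref{sec:prel} we prove that the conditions of Theorem \ref{thm:main} are necessary. The proof that $\rho\neq0$ is the vector bundle argument of Friedland, Robbin and Sylvester \cite{FRS}, written out for size $5$. The parity of $\sigma$ comes from the classical sign change of an eigenvector around a conical point \cite{HLH}. Section \ref{sec:deg} describes the degenerate web and Section \ref{sec:pert} perturbs it. Small perturbation of reducible varieties is a standard tool of real algebraic geometry, going back to Harnack and Hilbert. In \cite[Section 2]{BKK} it is applied to block diagonal matrices to obtain examples with $\sigma=0$. Quartic spectrahedra whose symmetroids are singular along curves are studied in \cite{HR}.

\section{Preliminary results}\label{sec:prel}

If the block $P$ of a symmetric matrix $\left(\begin{smallmatrix}P&G\\G^\T&N\end{smallmatrix}\right)$ is invertible, then the matrix is congruent to the direct sum of $P$ and its \emph{Schur complement} $N-G^\T P^{-1}G$.

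Suppose that a web $A$ has rank $3$ at $p$. Some principal $3\times3$ block is invertible at $p$. In an affine chart around $p$, its Schur complement $S$ is a symmetric $2\times2$ matrix that vanishes exactly where $A$ has rank at most $3$. Moreover, $\det A$ is a unit times $S_{11}S_{22}-S_{12}^2$. Hence \emph{$p$ is a node if and only if it is a simple solution of}
\begin{equation}\label{eq:local}
S_{11}=S_{22}=S_{12}=0,
\end{equation}
that is, a solution at which the Jacobian matrix is invertible.

We use one standard fact from complex geometry: the symmetroid is transversal for all $(A_0,\dots,A_3)$ in a nonempty Zariski open set. It follows from Bertini's theorem, since the symmetric $5\times5$ matrices of rank $k$ form a smooth variety of codimension $\binom{6-k}{2}$, whose closure for $k=3$ has degree $20$ \cite{HT}. This allows us to ignore nonreal points in the construction.

\begin{lemma}\label{lem:stable}
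Let $A$ be a web that is positive definite at some point. Suppose that its real points of rank at most $3$ are exactly $\rho$ nodes, of which $\sigma$ are semidefinite. Then there is a transversal spectrahedral symmetroid of type $(\rho,\sigma)$.
\end{lemma}

\begin{proof}
By the implicit function theorem, each real node has a neighbourhood in which every nearby web has exactly one real point of rank at most $3$. Its three nonzero eigenvalues keep their signs. Outside these neighbourhoods the rank stays at least $4$, because $\pp^3(\R)$ is compact. Positive definiteness at a point is also an open condition. Now take a generic real web close to $A$.
\end{proof}

For the next two lemmas, let $A$ define a transversal spectrahedral symmetroid of type $(\rho,\sigma)$. After a congruence and a change of coordinates, $A=t\,\Id+B(\bar x)$ with $\bar x=(x_1,x_2,x_3)$. Let $\Omega\subset\R^3$ be the unit sphere.

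\begin{lemma}\label{lem:even}
The number $\sigma$ is even.
\end{lemma}

\begin{proof}
The map $\bar x\mapsto(-\lambda_{\min}(B(\bar x)):\bar x)$ is a homeomorphism from $\Omega$ onto the boundary $\Sigma$ of the spectrahedron. Away from the $\sigma$ nodes on $\Sigma$, the kernel of $A$ is a real line bundle.

Near one of these nodes the entries of $S$ are local coordinates, $\Sigma$ is the cone of matrices $S=ww^\T$ with $w\in\R^2$, and the bundle is isomorphic to $\ker S=w^\perp$. A small loop around the node is given by $w=c\,(\cos\theta,\sin\theta)^\T$ for $0\le\theta\le\pi$. Along it the line $w^\perp$ makes a half turn. So the first Stiefel--Whitney class of the bundle takes the value $1$ on each of these $\sigma$ loops. Together the loops bound a region of the punctured sphere, and therefore $\sigma\equiv0\pmod 2$.
\end{proof}

\begin{lemma}[\cite{FRS}]\label{lem:positive}
The number $\rho$ is not zero.
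\end{lemma}

\begin{proof}
Otherwise $B(\bar x)$ has five distinct eigenvalues for every $\bar x\in\Omega$. Since $\Omega$ is simply connected, there are continuous unit eigenvectors $w_1,w_2,w_3$ for the three smallest ones, in increasing order. As $B(-\bar x)=-B(\bar x)$, the vectors $w_1(-\bar x)$ and $w_2(-\bar x)$ belong to the two largest eigenvalues of $B(\bar x)$, and $w_3$ is either an even or an odd function. Hence
\[
w_1(\bar x)\pm w_1(-\bar x),\qquad w_2(\bar x)\pm w_2(-\bar x),\qquad w_3(\bar x)
\]
is a basis of $\R^5$ consisting of $k$ odd and $5-k$ even functions, where $k\in\{2,3\}$. This splits the trivial bundle of rank $5$ on $\pp^2(\R)$ into $k$ tautological and $5-k$ trivial line bundles. Taking total Stiefel--Whitney classes gives $(1+\omega)^k=1$ in $\Z_2[\omega]/(\omega^3)$. This is false, since $\binom k2$ is odd.
\end{proof}

The nonreal nodes come in conjugate pairs, so $\rho$ is even, and we obtain one half of the theorem.

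\begin{cor}\label{cor:necessary}
Every combinatorial type satisfies the conditions of Theorem \ref{thm:main}.
\end{cor}

\section{Quintic spectrahedra with a singular curve}\label{sec:deg}

Fix signs $\alpha,\beta\in\{\pm1\}$ and a real number $u_0$ with $|u_0|\ge2$. We now write $(t:x:y:z)$ for the coordinates of $\pp^3$ and define linear forms $u,v$ by
\[
x=u+\alpha v,\qquad z=10^8\,t+\beta v .
\]
Thus $t,u,v,y$ are coordinates as well. Our degenerate web, written with blocks of sizes $1,1,1,2$, is
\[
A^0=\begin{pmatrix}
t&0&x&-y\,e^\T\\
0&t&y&x\,e^\T\\
x&y&z&0\\
-y\,e&x\,e&0&z\,ee^\T+M
\end{pmatrix},
\qquad\text{where}\quad
e=\begin{pmatrix}u_0\\1\end{pmatrix},\quad
M=\begin{pmatrix}u&t\\t&v\end{pmatrix}.
\]
Let $f(u)=10^8+\beta/u-(u+\alpha/u)^2$. This is the value of $z-x^2$ when $t=uv=1$.

\begin{lemma}\label{lem:deg}
The web $A^0$ is positive definite at some point. It has rank $3$ at the following real points, and rank at least $4$ at all other real points.
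\begin{enumerate}
\item[(i)] The points of the curve $\Gamma=\{t=1,\ uv=1,\ y^2=f(u)\}$. Such a point is semidefinite if and only if $u>0$.
\item[(ii)] The points with $t=1$, $u=u_0$, $v=1/u_0$ and $y^2=f(u_0)+1/u_0$. They are semidefinite if and only if $u_0<0$, and they are nodes if $y\ne0$.
\item[(iii)] The point $p_\infty=(0:0:0:1)$. It is semidefinite if and only if $\beta=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t=1$ and put $q=z-x^2-y^2$. The vectors $a=(x,y)^\T$ and $b=(-y,x)^\T$ are orthogonal and have the same length. So the Schur complement of the upper left $2\times2$ block is
\begin{equation}\label{eq:schur0}
\begin{pmatrix}q&0\\0&q\,ee^\T+M\end{pmatrix}
=\begin{pmatrix}q&0&0\\0&u+qu_0^2&1+qu_0\\0&1+qu_0&v+q\end{pmatrix}.
\end{equation}
This matrix is positive definite at $u=v=2$, $y=0$, and it is never zero. If $q=0$, it has rank $1$ exactly when $uv=1$, and its nonzero eigenvalue then has the sign of $u$. This gives (i). If $q\neq0$, it has rank $1$ exactly when the lower right block vanishes, that is, when $(q,u,v)=(-1/u_0,u_0,1/u_0)$. The nonzero eigenvalue is then $q$. The entries of that block are independent affine functions of $q,u,v$, and these are local coordinates where $y\ne0$. This gives (ii).

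Now let $t=0$. The principal minor with indices $1,2,3,5$ equals $(x^2+y^2)^2$, so only $p_\infty$ can have rank at most $3$. At this point $A^0=\diag(0,0,1)\oplus H$, where
\[
H=ee^\T+\diag(-\alpha\beta,\beta),\qquad \det H=\beta\,(u_0^2-\alpha-\alpha\beta).
\]
Since $u_0^2\ge4$, we have $H_{11}>0$ and $\beta\det H>0$. This gives (iii).
\end{proof}

For later use we record that
\begin{equation}\label{eq:kappa}
\kappa:=1-e^\T H^{-1}e=\frac{\det(H-ee^\T)}{\det H}=\frac{-\alpha}{\det H}\neq0 .
\end{equation}

\begin{rem}
By \eqref{eq:schur0}, the symmetroid of $A^0$ is the union of the quadric $tz=x^2+y^2$ and a cubic. A different union of a quadric and a cubic, with only five points of rank $3$, appears in a remark in \cite[Section 2]{BKK}.
\end{rem}

\section{Perturbations}\label{sec:pert}

\subsection{The perturbed web}

Let $u_1,\dots,u_7$ be distinct real numbers with
\begin{equation}\label{eq:product}
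u_0=\alpha\,u_1u_2\cdots u_7 .
\end{equation}
They will be the $u$-coordinates of the points of $\Gamma$ that survive the perturbation.

\begin{lemma}\label{lem:interp}
There are a vector $g\in\R^2$ and a vector $h=(h_1,h_2)^\T$ of real linear forms such that $r=x(x^2-y^2)\,e+x^2g+h$ satisfies
\[
ur_2-r_1=2u^{-3}(u-u_1)\cdots(u-u_7)
\]
modulo the equations $t=1$, $uv=1$, $q=0$ of $\Gamma$.
\end{lemma}

\begin{proof}
Modulo these equations we have $x=u+\alpha/u$ and $z=10^8+\beta/u$, and the left side is the Laurent polynomial
\[
(u-u_0)\,x\,(2x^2-z)\ +\ x^2(ug_2-g_1)\ +\ (uh_2-h_1).
\]
The first summand has highest term $2u^4$ and lowest term $-2\alpha u_0u^{-3}$. By \eqref{eq:product}, so does the right side. The second summand has the form $g_2u^3+\dots-g_1u^{-2}$, so we can choose $g$ to match the coefficients of $u^3$ and $u^{-2}$. Finally, $h_1$ and $h_2$ can be any combinations of $v=u^{-1}$, $t=1$ and $u$. So the third summand can be any combination of the remaining powers $u^{-1},1,u,u^2$.
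\end{proof}

Choose $\delta\in\{\frac12,2\}$ and set
\[
A^\eps=A^0+\eps\begin{pmatrix}
-\eps\delta z/\kappa&x&0&-x\,g^\T\\
x&0&0&0\\
0&0&0&h^\T\\
-x\,g&0&h&0
\end{pmatrix}.
\]

\begin{Def}
A point $p\in\pp^3(\R)$ \emph{yields $k$ nodes} if it has a neighbourhood in $\pp^3(\R)$ in which, for all small $\eps>0$, the points where $A^\eps$ has rank at most $3$ are exactly $k$ nodes, and these tend to $p$ as $\eps\to0$.
\end{Def}

A point where $A^0$ has rank at least $4$ yields no nodes. A real node of $A^0$ yields one, by the implicit function theorem. It remains to treat $\Gamma$ and $p_\infty$.

\subsection{Nodes near the curve}

\begin{lemma}\label{lem:curve}
Assume that $f(u_j)\neq0$ for $j=1,\dots,7$. A real point of $\Gamma$ yields one node if its $u$-coordinate is one of $u_1,\dots,u_7$, and no nodes otherwise.
\end{lemma}

\begin{proof}
Let $t=1$, let $P$ be the upper left $2\times2$ block of $A^\eps$, and let $T$ be its Schur complement. For $\eps=0$ the matrix $T$ is \eqref{eq:schur0}. Since $P^{-1}=\Id-\eps x\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)+O(\eps^2)$ and $a^\T b=0$, we have
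\[
(T_{12},T_{13})\ =\ \eps h^\T-a^\T P^{-1}\Bigl(b\,e^\T-\eps x\begin{pmatrix}1\\0\end{pmatrix}g^\T\Bigr)\ =\ \eps\,r^\T+O(\eps^2).
\]
Near a point of $\Gamma$ and for small $\eps$, the entry $T_{33}$ is close to $v\neq0$. So for $\eps\neq0$ the equations \eqref{eq:local} are, up to units,
\[
T_{11}T_{33}-T_{13}^2=0,\qquad T_{22}T_{33}-T_{23}^2=0,\qquad \eps^{-1}(T_{12}T_{33}-T_{13}T_{23})=0 .
\]
All three extend analytically to $\eps=0$. There the first left side is a unit times $q$, and modulo $q$ the other two are $uv-1$ and $vr_1-r_2$. By Lemma \ref{lem:interp}, they locally generate the same ideal as
\[
q,\qquad uv-1,\qquad (u-u_1)\cdots(u-u_7).
\]
The common zeros are the points of $\Gamma$ with $u=u_j$ for some $j\ge1$. At such a point the Jacobian matrix with respect to $(y,v,u)$ is triangular. Its diagonal entries are nonzero, because $y\neq0$, $u\neq0$ and $u_1,\dots,u_7$ are distinct. The implicit function theorem finishes the proof.
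\end{proof}

\subsection{Nodes near the point at infinity}

At $p_\infty$ we will meet the familiar perturbation of the complex map $w\mapsto w^2$ by a multiple of $\bar w$ and a constant.

\begin{lemma}\label{lem:infty}
The point $p_\infty$ yields four nodes if $\delta=\frac12$, and two nodes if $\delta=2$.
\end{lemma}

\begin{proof}
Let $z=1$, and write $O_3$ for analytic terms of order at least $3$ in $(t,x,y,\eps)$. By \eqref{eq:kappa}, the Schur complement of the lower right $3\times3$ block of $A^\eps$ is
\[
S=\begin{pmatrix}t-\eps^2\delta/\kappa&\eps x\\ \eps x&t\end{pmatrix}-aa^\T-(1-\kappa)\,bb^\T+O_3 .
\]
Near the origin, the equation $S_{22}=0$ determines $t$ as an analytic function of $(x,y,\eps)$. The remaining equations $S_{11}-S_{22}=S_{12}=0$ read
\begin{equation}\label{eq:infty}
\kappa(y^2-x^2)-\eps^2\delta/\kappa=O_3,\qquad x(\eps-\kappa y)=O_3 .
\end{equation}
Put $s=\sqrt{x^2+y^2}$. Since $s^4=(y^2-x^2)^2+(2xy)^2$, a small real solution with $s\ge\eps>0$ satisfies $s^2=O(\eps s+s^3)$. Hence all sufficiently small real solutions have $s=O(\eps)$.

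We may therefore substitute $(x,y)=\eps(X,Y)/\kappa$, with $(X,Y)$ in a fixed large disc. After multiplication by $\kappa/\eps^2$, the system \eqref{eq:infty} extends analytically to $\eps=0$, where it becomes
\[
Y^2-X^2=\delta,\qquad X(1-Y)=0 .
\]
The solutions are $(0,\pm\sqrt\delta)$ and $(\pm\sqrt{1-\delta},1)$, and they are simple. All four are real if $\delta=\frac12$, and exactly two are real if $\delta=2$. The implicit function theorem again finishes the proof.
\end{proof}

\subsection{Choice of the parameters}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Necessity is Corollary \ref{cor:necessary}. For existence, call a real number $u$ \emph{moderate} if $1\le|u|\le7!=5040$, and \emph{large} if $|u|\ge10^5$. Then $f(u)>1$ for moderate $u$, and $f(u)<-1$ for large $u$. We will choose each of $u_0,\dots,u_7$ to be moderate or large.

Let $\eps>0$ be small. Then $A^\eps$ is positive definite at some point. By compactness of $\pp^3(\R)$ and Lemmas \ref{lem:deg}, \ref{lem:curve} and \ref{lem:infty}, its real points of rank at most $3$ are exactly the nodes in the table below. Each of them tends to a point where $A^0$ has rank exactly $3$, so it is semidefinite if and only if its limit is.
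\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Limit & Real nodes of $A^\eps$ & Semidefinite iff\\
\hline\hline
$\Gamma\cap\{u=u_j\}$, $1\le j\le7$ & one pair if $u_j$ is moderate, none if large & $u_j>0$\\
\hline
Lemma \ref{lem:deg}(ii) & one pair if $u_0$ is moderate, none if large & $u_0<0$\\
\hline
$p_\infty$ & one pair if $\delta=2$, two pairs if $\delta=1/2$ & $\beta=1$\\
\hline
\end{tabular}
\end{center}

Let $(\rho,\sigma)$ satisfy the conditions of the theorem. We need $\rho/2\in\{1,\dots,10\}$ pairs of two kinds: $\sigma/2$ semidefinite and the others indefinite. Choose $\delta$ so that $p_\infty$ supplies two pairs if $\rho/2\in\{8,10\}$, and one pair otherwise. Choose $\beta$ so that they are of the kind of which more are needed, or of either kind in case of a tie. The number $m$ of pairs still missing is at most $6$ or equal to $8$.

If $m\le6$, take $u_j=\pm j$ for $1\le j\le m$, take $u_j=10^5j$ for $m<j\le7$, and let $\alpha=1$. The number $u_0$ defined by \eqref{eq:product} is large. So we get exactly $m$ further pairs, and the signs of $u_1,\dots,u_m$ prescribe their kinds freely.

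If $m=8$, take $u_j=\pm j$ for $1\le j\le7$. Then $u_0=\pm7!$ is moderate, and we get eight further pairs. The signs of $u_1,\dots,u_7$ prescribe the kinds of seven of them. The choice of $\alpha$ then prescribes the sign of $u_0$, and with it the kind of the eighth.

In both cases $A^\eps$ satisfies the hypotheses of Lemma \ref{lem:stable} for the given $(\rho,\sigma)$.
\end{proof}

\begin{rem}
The extreme type $(20,20)$ comes from $u_j=j$ for $1\le j\le 7$ and $(\alpha,\beta,\delta)=(-1,1,\frac12)$. The type $(20,0)$ comes from $u_j=-j$ and $(\alpha,\beta,\delta)=(-1,-1,\frac12)$. The proof does not specify how small $\eps$ must be. For numerical representatives of all types, see \cite{BKK}.
\end{rem}

\end{document}
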